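# Intrinsic and removable phase transitions in multiobjective optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** When competing targets are merged into a weighted sum, cavities of the Pareto front produce first order phase transitions and sharp edges produce second order ones. Pareto optimality does not depend on the scale used for each target, but these features do. Here we determine when a nonlinear rescaling of the targets can remove them. Sufficient conditions and examples of failure were known. We give a necessary and sufficient condition, valid for any number of targets and without smoothness assumptions, on any region of the front away from its rim. In units built from the front itself, the total depth of any family of cavities must be bounded by the overlap of their shadows on the axes. With three or more targets, removability is a local property and the rescaling is rigid. We also find the least nonlinearity required, up to an explicit factor, classify the creases of piecewise smooth fronts, and exhibit a spin model whose first order transition survives every rescaling.

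## I. INTRODUCTION

Organisms, machines and markets serve several purposes at once, and a gain in one is usually paid for in another. The best compromises form the Pareto front. Membership in it depends only on how each target ranks the designs. A buyer of cars obtains the same shortlist whether noise is quoted in decibels or in watts. A buyer who adds up weighted scores may end up with a different car.

Seoane and Solé [1] showed that the shape of the front governs the optimum of $\sum_k\lambda_kt_k$ as the weights $\lambda_k$ of the $K$ targets vary. Cavities are skipped by first order transitions, sharp edges give second order ones, and equilibrium thermodynamics is a special case. They later applied this correspondence to networks [2]. Their analysis is linear and concentrates on $K=2$. It leaves open the nonlinear fitness functions that arise in biology [3].

That question affects the correspondence itself. Consider

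$$\Omega(t)=\sum_{k=1}^K\lambda_k\,\varphi_k(t_k),\tag{1}$$

with each $\varphi_k$ continuous and strictly increasing. This family covers power means, products of powers and exponential penalties. Under mild assumptions, componentwise maps are the only transformations of target space that preserve Pareto optimality [4]. They leave the optimal designs unchanged while creating and erasing cavities. Which transitions, then, belong to the system and not to its units?

Earlier work gives partial answers. Large powers or exponentials convexify sufficiently regular fronts [5–7], and the exponent needed has been estimated [8]. Neussel and Stein [9] recently studied which transformations keep or make a point optimal for a weighted sum. In statistical mechanics, Gaussian ensembles recover nonconcave entropies of bounded curvature [10]. In the opposite direction, Kannai and Mantel [11] found sets in $\mathbb R^3$ that no rescaling makes convex, and Weber [12] examined several classes of sets for this property. To our knowledge, no necessary and sufficient condition has been available for $K\ge3$.

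We give such a condition and use it to separate intrinsic from removable transitions. The results are stated in Sec. III and proved in the appendices.

## II. METHODS

### A. Attainable sets and windows

All targets are minimized. The designs are mapped onto a compact set $T(X)\subset\mathbb R^K$, and the *attainable set* is $Y=T(X)+\mathbb R_+^K$. Except in Lemma 1(iv), we use only that $Y$ is closed and contains every point above one of its points.

A *box* is a product of bounded nondegenerate intervals. A *window* is an open box $W$ that meets $\partial Y$ and in which every point of $\partial Y$ is Pareto optimal. Equivalently, no two points of $\partial Y\cap W$ are comparable. Only in a window can positive weights sweep a whole piece of the boundary. We write $\Pi=\partial Y\cap W$. Below, $B\subset W$ is a closed box whose interior meets $\Pi$.

If $y\in\Pi$, every other point of $W$ above $y$ is interior to $Y$, and every other point below $y$ lies outside $Y$. Hence, near $y$ and for any $l$, the front is the graph $t_l=f$ of a continuous function of the other coordinates, strictly decreasing in each.

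The front has *bounded tradeoffs* on $B$ if, for some $L\ge1$,

$$\sum_k(t'_k-t_k)_+\le L\sum_k(t_k-t'_k)_+\qquad\text{for all }t,t'\in\Pi\cap B.\tag{2}$$

Then $f$ is Lipschitz, with slopes between $-L$ and $-1/L$. Almost every $y\in\Pi\cap\operatorname{int}B$ is *regular*, meaning that $f$ is differentiable there. We normalize the inward normal by $\sum_kn_k(y)=1$, so that $1/(KL)\le n_k\le1$.

### B. Nonlinear fitness as a change of units

We call $\varphi=(\varphi_1,\dots,\varphi_K)$ a *change of units*. It *convexifies* $B$ if $\varphi(Y\cap B)$ is convex. Weights satisfy $\lambda\ge0$ and $\lambda\neq0$.

The box $B$ is *free of first order transitions* if each point of $\Pi\cap B$ minimizes Eq. (1) over $Y$ for some weights, and is the only minimizer whenever it is one.

A point $y\in\Pi$ carries an *intrinsic* first order transition if no change of units convexifies a box around it. In that case, whatever the units, there are Pareto optimal designs arbitrarily close to $y$ that are skipped by a jump between coexisting optima (Lemma 1).

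A change of units is *tame* if each $\varphi_k$ is bi-Lipschitz and $\log\varphi_k'$ agrees almost everywhere with a function of bounded variation. Tame changes are closed under composition and inversion. Given finite measures $\mu_k\ge0$ on the sides $[a_k,b_k]$ of $B$, define

$$\varphi^\mu_k(s)=\int_{a_k}^s e^{\mu_k([a_k,r])}\,dr .\tag{3}$$

The total mass $\|\mu\|$ measures nonlinearity. For smooth units it is $\sum_k\int\varphi_k''/\varphi_k'$, the integrated Arrow–Pratt index. Let $R(B)$ be the infimum of $\|\mu\|$ over all $\varphi^\mu$ that convexify $B$. By Lemma 1(iii), $R(B)<\infty$ exactly when some tame change convexifies $B$.

### C. Depth and shadows of a cavity

Assume bounded tradeoffs on $B$. Take a regular point $y$ and any $t\in\Pi\cap B$. The *depth* of $t$ below the tangent plane at $y$ is

$$d(y,t)=n(y)\cdot(y-t).$$

The *shadow* of the pair on axis $k$ is the function $\sigma_k(s;y,t)$ that equals $|t_k-s|$ on the closed interval between $y_k$ and $t_k$, and vanishes elsewhere. The *cavity number* is

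$$\Gamma(B)=\sup\Big\{\sum_iw_i\,d(y^i,t^i)\ :\ \sum_iw_i\,\sigma_k(s;y^i,t^i)\le1\ \text{ for all }k,s\Big\},\tag{4}$$

where the supremum runs over finite families of pairs with $w_i\ge0$. It is the largest total depth that can be collected while covering no level of any target more than once.

### D. Units supplied by the front

The surface $\sum_kg_k(t_k)=0$ becomes flat in suitable units, however rough the increasing functions $g_k$ are. Before measuring cavities we must therefore remove roughness of this kind. For $K\ge3$ this takes two steps.

*Staircase units.* Fix $y\in\Pi$ and an axis $k$. Choose two further axes $j,l$, freeze all other coordinates at $y$, and write points as $(t_k,t_j,t_l)$. Let $J=[s_0,s_1]$ be a small interval around $y_k$. For $s\in J$ and small $\varepsilon>0$, define $z$ and then $S_\varepsilon(s)<s$ by

$$(s,y_j,z)\in\Pi,\qquad(S_\varepsilon(s),y_j+\varepsilon,z)\in\Pi .$$

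Let $N_\varepsilon(s)$ count the iterates $s_1,S_\varepsilon(s_1),S_\varepsilon^2(s_1),\dots$ that exceed $s$. The staircase unit $\nu_k$ is a pointwise limit of $1-N_\varepsilon/N_\varepsilon(s_0)$ along a sequence $\varepsilon\to0$. Such a limit exists by Helly's selection theorem. The construction does not depend on the original units. It adapts the standard sequences of measurement theory [13].

*Calibrated units.* Suppose now that the tradeoffs are bounded near $y$. For each $k$ choose $j,l$ as above, and write the front as $t_l=f$ over a small closed box $D$ around $y$ in the other variables. Set

$$m_k(s)=\text{mean of }\log\frac{\partial_kf}{\partial_jf}\text{ over }D\cap\{t_k=s\},\qquad\theta_k(s)=\int_{y_k}^se^{m_k(r)}dr.\tag{5}$$

We call $\theta$ the calibrated units.

## III. RESULTS

### A. The price of removing a cavity

**Theorem 1.** *Let $K\ge2$ and let Eq. (2) hold on $B$. Then*

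$$\Gamma(B)/L\ \le\ R(B)\ \le\ KL^2\,\Gamma(B).$$

*Moreover, $\varphi^{KL^2\mu}$ convexifies $B$ whenever*

$$d(y,t)\le\sum_k\int\sigma_k(s;y,t)\,d\mu_k(s)\tag{6}$$

*holds for almost every regular $y$ and all $t\in\Pi\cap B$.*

Every finite family of cavities thus certifies a lower bound on the nonlinearity required, and these certificates are complete up to the stated factor. For a $C^{1,1}$ front we have $d\le C|t-y|^2$, so $\mu_k$ can be a multiple of Lebesgue measure. This recovers the known convexification by exponentials [6].

### B. Which fronts can be made convex

With two targets, a front consisting of one arc can always be rescaled into a quarter circle. This is the familiar ordinal equivalence of two-agent Pareto frontiers [14,15]. With more targets the answer is as follows.

**Theorem 2.** *Let $K\ge3$ and let $W$ be any window. The following are equivalent.*

*(a) Every closed box $B\subset W$ is free of first order transitions in suitable units.*

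*(b) Every point of $\Pi$ has a neighborhood that is convexified by some change of units, which may depend on the point.*

*(c) At every $y\in\Pi$ the following test succeeds. The staircase units are continuous and strictly increasing, the front has bounded tradeoffs in them near $y$, and in the calibrated units derived from them $\Gamma$ is finite on some box around $y$.*

*If the test succeeds everywhere for one choice of the auxiliary axes, intervals and sequences, it succeeds for every choice. Any two changes of units that convexify a neighborhood of $y$ differ near $y$ by a tame change.*

Condition (c) involves no search over unknown functions. The staircase step can be omitted if the tradeoffs are bounded in the given units. If the normal also has bounded variation, calibration can be omitted too, and the criterion is simply $\Gamma<\infty$.

### C. Importance of the orientation of a singularity

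A *crease* $\Sigma$ arises where two families of designs exchange roles. Locally $f=\max(f_1,f_2)$, a *salient* crease, or $f=\min(f_1,f_2)$, a *reflex* one. Here $f_1,f_2$ are $C^2$, have negative partial derivatives, and have distinct gradients on $\Sigma=\{f_1=f_2\}$. A point of $\Sigma$ is *oblique* if no $dt_k$ vanishes on its tangent space.

**Corollary 3.** *Let $K\ge3$.*

*(i) Near an oblique point of a salient crease the front can be convexified, but every convexifying change leaves a sharp edge.*

*(ii) An oblique point of a reflex crease carries an intrinsic first order transition.*

*(iii) A connected crease with no oblique point lies in a hyperplane $t_k=c$, and the front can be convexified near each of its points. It can be made both convex and $C^1$ near such a point exactly when*

$$\rho=\frac{n_k^+/n_j^+}{n_k^-/n_j^-}\qquad(j\ne k)$$

*is constant along the crease there. The signs refer to the sides $t_k\gtrless c$.*

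*Second order phase transitions.* Sharp edges are the second order transitions of Ref. [1]. By (i), an oblique edge can be removed only at the cost of opening a cavity.

*First order phase transitions.* By (ii) and (iii), a reflex crease is removable exactly when one target is constant along it. Even then a second order transition remains, unless $\rho$ is constant. Obliqueness is an open condition, so intrinsic transitions persist under small perturbations of the two sheets. Their existence goes back to Ref. [11], and the corollary identifies all creases that have them.

*Other situations.* Intrinsic transitions do not need a crease. Let $\xi\in\mathbb R^K$ have distinct components with zero sum, and let $F$ be Lipschitz with $|\xi_kF'|\le1/2$ for all $k$.

**Corollary 4.** *For $K\ge3$, the set $Y=\{t:\sum_kt_k\ge F(\xi\cdot t)\}$ can be convexified near $y\in\partial Y$ if and only if $F(w)+Cw^2$ is convex near $\xi\cdot y$ for some $C$.*

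For example, enumerate the rationals as $q_1,q_2,\dots$ and take

$$F''(w)=-\epsilon\sum_i2^{-i}\log_+\frac1{|w-q_i|},\qquad F'(0)=0,$$

with $\epsilon>0$ small. Then $F''\in L^p$ for every $p<\infty$, but $F''$ is bounded below on no interval. The front is $C^{1,\alpha}$ for every $\alpha<1$, and every one of its points carries an intrinsic transition. So $C^{1,1}$ is the exact threshold in the Hölder scale.

### D. Thermodynamic examples

The Ising and Potts fronts of Ref. [1] are arcs in the energy–entropy plane. Both transitions are therefore removable.

A third target changes this. Couple $N$ Ising spins by a Curie–Weiss interaction and add $N$ free spins. Let $m,m'\in[-1,1]$ be the two magnetizations. As targets take the energies in two opposite fields and minus the entropy:

$$U_\pm=-\tfrac12m^2\mp(m+m'),\qquad -S=-\eta(m)-\eta(m'),\tag{7}$$

where $\eta(m)$ is the entropy of a spin with mean $m$. Appendix C shows that the front has an oblique reflex crease along $U_+=U_-$.

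The resulting first order transition is intrinsic. In particular, it persists in every generalized ensemble with weight $\exp\{-N[\beta_+\varphi_+(U_+)+\beta_-\varphi_-(U_-)]\}$ and increasing $\varphi_\pm$. The inability of quadratic penalties to handle corners of the entropy was noted in Ref. [10]. Here no choice of the two functions succeeds.

## IV. DISCUSSION

We have identified which first order transitions of a Pareto optimal system are independent of how its targets are measured. With two targets, a connected front has none. With three or more, each axis is shared by a continuum of points of the front, and one function of one variable must repair all of their cavities. The cavity number measures whether this can be done.

This matters when transitions are read from empirical fronts. If the targets have a natural scale, as energy does, every cavity is physically meaningful. If they are performance scores known only up to a monotone transformation, only the intrinsic transitions are properties of the system.

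Two questions remain open. Theorem 2 treats closed boxes inside a window, and so excludes the rim of the front, where tradeoffs may degenerate. We have also not treated fitness functions that couple the targets nonadditively, or whose shape changes with the weights. The Chebyshev scalarization is of this kind and can reach points that Eq. (1) cannot.

## APPENDIX A: CONVEXITY AND THE CAVITY NUMBER

**Lemma 1.**

*(i) Suppose that each point in a dense subset of $\Pi\cap\operatorname{int}B$ minimizes Eq. (1) over $\Pi\cap B$ for some weights. Then $\varphi$ convexifies $B$.*

*(ii) Suppose that $\varphi$ convexifies a closed box $B'\subset W$ with $B\subset\operatorname{int}B'$. Then the tradeoffs on $B$ are bounded in the units $\varphi$. For large $p$, $B$ is free of first order transitions in the units $e^{p\varphi_k}$.*

*(iii) If $\varphi$ convexifies $B$ and each $\chi_k$ is convex and strictly increasing, then $\chi\circ\varphi$ convexifies $B$. In particular, if $\varphi$ is tame, so does $\varphi^\mu$ whenever $\mu_k\ge d\log\varphi_k'$.*

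*(iv) If $y\in\Pi$ is optimal for no weights, then some weights have at least two optima, and a mixture of their images lies strictly below $\varphi(y)$.*

*Proof.* (i) Every point of $Y\cap B$ lies above a point of $\Pi\cap B$, so the minimality holds over $Y\cap B$. Let $z\in\operatorname{int}B\setminus Y$. The segment from $z$ to the top corner of $B$ meets $\Pi$ at an interior point of $B$ that exceeds $z$ in every coordinate. So does a nearby point $y$ of the dense set. For its weights $\Omega(z)<\Omega(y)$, and so $\varphi(z)$ lies outside the convex hull of $\varphi(Y\cap B)$. This hull is the closure of its interior, hence it equals $\varphi(Y\cap B)$.

(ii) Work in the units $\varphi$. A supporting normal $n$ of $Y\cap B'$ at $y\in\Pi\cap B$ is positive, since $y+\varepsilon e_k$ is an interior point. By compactness, all such normals with $\sum_kn_k=1$ satisfy $n_k\ge c>0$. The supporting inequality then gives Eq. (2) with $L=1/c$.

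Put $\lambda_k=n_ke^{-py_k}$, so that $\Omega(y)=1$. For $t\in Y\cap B'$ with $t\ne y$,

$$\Omega(t)=\sum_kn_ke^{p(t_k-y_k)}>1+p\,n\cdot(t-y)\ge1.$$

Let $r>0$ be the sup-norm distance from $B$ to the complement of $B'$. If $t\in Y\setminus B'$, then $t_k-y_k\ge cr$ for some $k$. This is clear if a coordinate of $t$ exceeds the top of $B'$. Otherwise, raise the low coordinates of $t$ to the bottom of $B'$ and apply the supporting inequality. Thus $\Omega(t)\ge ce^{pcr}>1$ for large $p$, and $y$ is the unique optimum.

Conversely, if $y$ is optimal for some weights $\lambda$, the first order condition on the convex set $Y\cap B'$ shows that $(\lambda_ke^{py_k})_k$ is a supporting normal. The same argument then gives uniqueness.

(iii) Each $\chi_k^{-1}$ is concave, so $\chi^{-1}$ maps a mixture of $\chi(u)$ and $\chi(v)$ above the same mixture of $u$ and $v$. Points above attainable points are attainable. For the last claim, $\varphi_k^\mu\circ\varphi_k^{-1}$ has a nondecreasing derivative. (A related preservation result is in Ref. [9].)

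(iv) The point $\varphi(y)$ is interior to $\operatorname{conv}\varphi(T(X))+\mathbb R_+^K$. Lower all its coordinates equally until the boundary is reached at $z$, and take supporting weights there. Then $z$ lies above a mixture of optima for those weights. A single optimum would dominate $y$, which is impossible. ∎

The next lemma is a duality of the type familiar from marginal problems [16,17].

**Lemma 2.** *$\Gamma(B)$ is the least value of $\|\mu\|$ for which Eq. (6) holds for all pairs, and is infinite if there is no such $\mu$.*

*Proof.* Summing Eq. (6) with weights $w_i$ gives $\Gamma\le\|\mu\|$.

Conversely, let $\Gamma<\infty$. Let $M$ be the weak-* compact set of nonnegative measures of mass at most $\Gamma$ on the disjoint union of the sides of $B$. Shadows are bounded and upper semicontinuous, so each inequality (6) defines a closed subset of $M$. It is enough to satisfy finitely many of them, with depths $d_i$ and shadows $\sigma^i$.

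The vectors lying below $(\int\sigma^id\mu)_i$ for some $\mu\in M$ form a closed convex set. If it missed $(d_i)_i$, separation would give $w_i\ge0$ with

$$\sum_iw_id_i>\Gamma\sup_{k,s}\sum_iw_i\sigma^i_k(s).$$

This contradicts Eq. (4). ∎

Put $\kappa=1/(KL^2)$. Bounded tradeoffs allow us to clip the slopes of a separable support.

**Lemma 3.** *Let $y$ be regular. Let $h_k$ be convex Lipschitz functions with $h_k(y_k)=0$ and $n_k(y)\in\partial h_k(y_k)$, and suppose that $\sum_kh_k(t_k)\ge0$ on $\Pi\cap B$. The inequality remains true for the functions $\hat h_k$ that vanish at $y_k$ and have derivatives $\max(h_k',\kappa)$. It also remains true with derivatives $\min(h_k',L)$.*

*Proof.* Fix $t\in\Pi\cap B$. In the first case only slopes to the left of $y_k$ change. If $t_k<y_k$, choose $p_k\in[t_k,y_k]$ with $h_k'\le\kappa$ on $(t_k,p_k)$ and $h_k'\ge\kappa$ on $(p_k,y_k)$. Otherwise put $p_k=t_k$. With $\Delta=\sum_k(p_k-t_k)$,

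$$\sum_k\hat h_k(t_k)=\sum_kh_k(p_k)-\kappa\Delta .$$

The point $p$ is in $Y$, and the coordinatewise minimum $p\wedge y$ is not interior to $Y$. So the segment joining them contains some $q\in\Pi$. Passing from $p$ to $q$ lowers only coordinates above $y_k$, where $h_k'\ge1/(KL)$. By Eq. (2) applied to $t$ and $q$, the total lowering is at least $\Delta/L$. Hence $\sum h_k(p_k)\ge\sum h_k(q_k)+\kappa\Delta\ge\kappa\Delta$.

In the second case, if $t_k>y_k$ choose $p_k\in[y_k,t_k]$ where $h_k'$ crosses $L$, and otherwise put $p_k=t_k$. With $\Delta=\sum_k(t_k-p_k)$ we have $\sum\hat h_k(t_k)=\sum h_k(p_k)+L\Delta$. The segment from $p$ to the coordinatewise maximum $p\vee y$ contains some $q\in\Pi$. Passing from $p$ to $q$ raises only coordinates below $y_k$, where $h_k'\le1$. By Eq. (2), the total rise is at most $L\Delta$. Hence $\sum h_k(p_k)\ge-L\Delta$. ∎

*Proof of Theorem 1.* Given $\mu$ and $y$, put $u_k(s)=\mu_k([y_k,s])$ for $s\ge y_k$ and $u_k(s)=-\mu_k([s,y_k])$ for $s<y_k$. By Fubini's theorem,

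$$\int\sigma_k\,d\mu_k=\int_{y_k}^{t_k}u_k(s)\,ds .$$

Assume Eq. (6) at a regular $y$ such that no $y_k$ is an atom of $\mu_k$. Such points have full measure, so they are dense. The functions with $h_k(y_k)=0$ and $h_k'=n_k+u_k$ satisfy Lemma 3. Since $n_k\ge\kappa$,

$$n_ke^{u/\kappa}\ge n_k+u\quad(u\ge0),\qquad n_ke^{u/\kappa}\le\max(n_k+u,\kappa)\quad(u\le0).$$

The second inequality holds because $n_ke^{u/\kappa}$ has slope at least $1$ wherever its value is at least $\kappa$. Let $\varphi=\varphi^{\mu/\kappa}$. Integrating from $y_k$ to $t_k$ and using the first clipping gives

$$\sum_k\frac{n_k}{\varphi_k'(y_k)}\big[\varphi_k(t_k)-\varphi_k(y_k)\big]\ge\sum_k\hat h_k(t_k)\ge0 .$$

By Lemma 1(i), $\varphi$ convexifies $B$. With Lemma 2 this proves $R\le KL^2\Gamma$.

Conversely, suppose that $\varphi^\mu$ convexifies $B$, and let $y$ be regular. There are weights for which the convex function $\sum_kh_k(t_k)$, with $h_k=\lambda_k[\varphi^\mu_k-\varphi^\mu_k(y_k)]$, is nonnegative on $Y\cap B$. Its directional derivatives at $y$ are nonnegative on the half-space $n\cdot v\ge0$, so it has a subgradient proportional to $n$. This subgradient is nonzero. After rescaling $\lambda$ we may assume $n_k\in\partial h_k(y_k)$.

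Then $h_k'\le n_ke^{u_k}$ to the right of $y_k$, and $h_k'\ge n_ke^{u_k}$ to the left. Moreover,

$$\min(n_ke^u,L)\le n_k+Lu\quad(u\ge0),\qquad n_ke^u\ge n_k+Lu\quad(u\le0).$$

The second clipping gives

$$0\le\sum_k\hat h_k(t_k)\le-d(y,t)+L\sum_k\int\sigma_k\,d\mu_k .$$

Lemma 2 yields $\Gamma\le L\|\mu\|$. ∎

## APPENDIX B: RIGIDITY WITH THREE OR MORE TARGETS

**Lemma 4.** *Suppose that the tradeoffs are bounded in the units $\varphi$ on a box containing the staircase construction. Then $\nu_k\circ\varphi_k^{-1}$ is bi-Lipschitz on $\varphi_k(J)$. Consequently, two systems of units with bounded tradeoffs near $y$ are bi-Lipschitz equivalent near $y$.*

*Proof.* Put $\delta=\varphi_j(y_j+\varepsilon)-\varphi_j(y_j)$. By Eq. (2), each step has length between $\delta/L$ and $L\delta$ in the unit $\varphi_k$. For $s<s'$ in $J$, let $\Delta=\varphi_k(s')-\varphi_k(s)$. Then

$$\frac{\Delta}{L\delta}-1\le N_\varepsilon(s)-N_\varepsilon(s')\le\frac{L\Delta}{\delta}+1 .$$

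Divide by the same estimate for all of $J$, whose length is $\Delta_J$, and let $\varepsilon\to0$. This gives

$$L^{-2}\Delta/\Delta_J\le\nu_k(s')-\nu_k(s)\le L^2\Delta/\Delta_J .$$

The last claim follows because $\nu_k$ does not depend on the units. ∎

We use two standard facts [18]. The gradient of a convex function has locally bounded variation. For a function of bounded variation on a box, the essential variation along lines parallel to an axis is an integrable function of the other variables.

**Lemma 5.** *Suppose that, on an open box containing the graph over $D$, the tradeoffs are bounded in the present units and $\varphi$ is convexifying. Then $\varphi_k\circ\theta_k^{-1}$ is tame. Consequently, two convexifying changes differ locally by a tame change.*

*Proof.* By Lemmas 1(ii) and 4, all $\varphi_i$ are bi-Lipschitz on the coordinate ranges of the graph. In the units $\varphi$ the front is the graph of a convex function $\tilde f$, with $\varphi_l\circ f=\tilde f\circ\varphi$.

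The chain rule applies almost everywhere. Indeed, $\varphi$ is bi-Lipschitz, and $f$ is bi-Lipschitz along coordinate lines, so preimages of null sets are null. The factor $\varphi_l'(f)$ cancels in the ratio of two partial derivatives:

$$\log\frac{\partial_kf}{\partial_jf}=\ell\circ\varphi+\log\varphi_k'(t_k)-\log\varphi_j'(t_j),\qquad\ell=\log\frac{\partial_k\tilde f}{\partial_j\tilde f}.$$

The partial derivatives of $\tilde f$ are bounded away from zero and infinity, so $\ell$ has bounded variation. Its variation along lines parallel to axis $k$ is integrable. This remains true for $\ell\circ\varphi$, since $\varphi$ preserves these variations and distorts the transverse measure by a bounded factor.

Now average over $D\cap\{t_k=s\}$. The first term gives a function of $s$ of bounded variation, and the last gives a constant. Hence $m_k-\log\varphi_k'$ has bounded variation, as claimed.

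To compare two convexifying changes, take one as the present units. Both then differ tamely from the same $\theta$. ∎

*Proof of Theorem 2.* Assume (a), and make any choice of auxiliary data at $y$. By Lemma 1(i), some $\varphi$ convexifies a closed box containing the whole construction in its interior. By Lemmas 1(ii) and 4, the staircase units are bi-Lipschitz equivalent to $\varphi$, so their tradeoffs are bounded. By Lemma 5, $\varphi$ is tame relative to the calibrated units. Theorem 1 gives $\Gamma<\infty$. Thus (a) implies (c) for every choice.

By Theorem 1, (c) for one choice implies (b). The uniqueness statement is part of Lemma 5.

It remains to derive (a) from (b). For each $y\in\Pi$, let $\varphi^y$ convexify an open box $V_y\subset W$ around $y$. We first reconcile these local units, and then combine them.

Each nonempty slice $\Pi\cap\{t_k=s\}$ is connected. To see this, rescale the open box $W\cap\{t_k=s\}$ onto $\mathbb R^{K-1}$. The slice becomes the boundary of a nonempty, proper, upward closed set. Such a boundary is a continuous graph over the hyperplane orthogonal to $(1,\dots,1)$. The same argument shows that $\Pi$ is connected, so its projection $P_k$ on axis $k$ is an open interval.

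For $y$ in the slice, consider the germ of $\varphi^y_k$ at $s$, modulo tame changes. By Lemma 5 this class is locally constant in $y$. It therefore depends only on $s$, and we call it $c_k(s)$. The function $\varphi^y_k$ represents $c_k(s)$ for all $s$ in the projection of $\Pi\cap V_y$, which is open.

Choose a closed box $B'\subset W$ with $B\subset\operatorname{int}B'$. Choose a compact interval in $P_k$ whose interior contains the projection of $\Pi\cap B'$. Divide it into finitely many closed intervals, each inside the projection of some $\Pi\cap V_y$. Let $\chi_k$ have the increments of the corresponding $\varphi_k^y$ on each piece, and extend it increasingly to $\mathbb R$. Then $\chi_k$ represents $c_k(s)$ at every interior point, including the junctions.

Work in the units $\chi$. Each $y\in\Pi\cap B'$ now has a box around it that is convexified by a tame change. Let $\mu^y_k$ be the positive part of the measure $d\log\varphi_k'$ of that change. Cover $\Pi\cap B'$ by the interiors of finitely many such boxes, and let $\mu$ be the sum of their measures. By Lemma 1(iii), $\varphi^\mu$ convexifies all these boxes at once.

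The image of $Y\cap B'$ is therefore compact, connected and locally convex. By the Tietze–Nakajima theorem [19], a closed, connected, locally convex subset of Euclidean space is convex. Lemma 1(ii) now gives (a). ∎

## APPENDIX C: CREASES, RIDGES AND THE SPIN MODEL

*Proof of Corollary 3.* The graphs describing the front are piecewise $C^2$, so their gradients have bounded variation. Averaging as in Lemma 5 shows that $m_k$ has bounded variation. Hence every convexifying change is tame in the given units.

At a regular point,

$$d(y,t)=n_l\,[\,f(y)+\nabla f(y)\cdot(t-y)-f(t)\,].$$

So if $f+\sum_{k\ne l}g_k(t_k)$ is convex for some convex Lipschitz $g_k$, Eq. (6) holds with $\mu_k=dg_k'$, and Theorem 1 applies. For a salient crease, quadratic $g_k$ suffice. For a crease in $t_k=c$, choose $l\ne k$ and add $C|t_k-c|$ as well.

Through an oblique point there is a $C^1$ curve in $\Sigma$ along which every coordinate has nonzero derivative. At almost every point of this curve, all components of a tame $\varphi$ are differentiable with positive derivative. There $\varphi$ acts on the tangent cone of $Y$ as an invertible linear map. For a salient crease the cone is a wedge, and it stays one. For a reflex crease it is a nonconvex union of two half-spaces, so the image of $Y$ is not convex. This proves (i) and (ii).

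For $K\ge3$, any two of the $dt_k$ are independent on the tangent space of either sheet. They cannot both vanish on that of $\Sigma$, which has codimension one in it. The closed subsets of $\Sigma$ on which the various $dt_k$ vanish are thus disjoint. If they cover a connected crease, one of them is the whole crease, and that $t_k$ is constant.

On such a crease, the ratios $n_i/n_j$ with $i,j\ne k$ agree on the two sides. A tame $\varphi_k$ has positive one-sided derivatives at $c$, and the other $\varphi_i$ are differentiable at almost every point of $\Sigma$. At those points $\rho$ becomes $\rho\,\varphi_k'(c-)/\varphi_k'(c+)$. The edge can therefore disappear only if $\rho$ is constant. If it is, a piecewise linear $\varphi_k$ makes the front $C^{1,1}$, and exponentials then convexify it. ∎

*Proof of Corollary 4.* Equation (2) holds with $L=3$. Write $w=\xi\cdot y$ and $w'=\xi\cdot t$. Wherever $F'(w)$ exists, $n_k=[1-\xi_kF'(w)]/K$ and

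$$K\,d(y,t)=F(w)+F'(w)(w'-w)-F(w').\tag{8}$$

If $F+Cw^2$ is convex, this is $O(|t-y|^2)$, and Theorem 1 applies.

For the converse, note that on the front

$$w-\xi_lF(w)=\sum_{i\ne l}(\xi_i-\xi_l)\,y_i .$$

The left side is a bi-Lipschitz function of $w$. So $\log(n_k/n_j)$ is a bounded function of a linear form in which $y_j$ has a nonzero coefficient. Its mean over an interval of $y_j$ is Lipschitz in $y_k$, and thus $m_k$ is Lipschitz. By Lemma 5, any convexifying change is tame. Theorem 1 and Lemma 2 then provide a finite $\mu$ satisfying Eq. (6) on a small box.

Since $K\ge3$ and the $\xi_k$ are distinct, there is a vector $v$ with no zero component such that $\sum_kv_k=\xi\cdot v=0$. Translating a pair by $\tau v$ keeps it on the front and preserves its depth. Integrate Eq. (6) over $|\tau|\le\tau_0$, for pairs in a smaller box:

$$2\tau_0\,d(y,t)\le\sum_k\frac{\|\mu_k\|\,(t_k-y_k)^2}{2|v_k|}.$$

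Take $y$ and $t$ on the Lipschitz curve in the front through the base point $y^0$,

$$y(w)=y^0+(w-w_0)\frac{\xi}{|\xi|^2}+\frac{F(w)-F(w_0)}K\,(1,\dots,1),\qquad w_0=\xi\cdot y^0 .$$

Equation (8) gives $F(w')\ge F(w)+F'(w)(w'-w)-C(w'-w)^2$ for almost every $w$ and all $w'$ near $w_0$. So $F+Cw^2$ has supporting lines at a dense set of points, and is convex. ∎

*The spin model.* Parametrize the energy levels as $U_\pm=-r^2/2\mp x$, with $|x|<r<1$. By Eq. (7), a state has both energies at or below these levels exactly when

$$|m+m'-x|\le\tfrac12(m^2-r^2).$$

This forces $|m|\ge r$, and the right side is at most $|m|-r$. Hence

$$|m'|\ge|m|-|x|-(|m|-r)=r-|x| .$$

The function $\eta$ is even and decreases with $|m|$, so $S\le\eta(r)+\eta(r-|x|)$. Equality holds for $m=\pm r$, with the sign of $x$, and $m'=x-m$.

Near $x=0$ the boundary of $Y$ is therefore the graph of $\min(f_1,f_2)$, where

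$$f_1=-\eta(r)-\eta(r-x),\qquad f_2=-\eta(r)-\eta(r+x).$$

Using $\eta'=-\operatorname{artanh}$, at $x=0$ we find

$$\frac{\partial f_1}{\partial U_\pm}=-\Big(\frac1r\mp\frac12\Big)\operatorname{artanh}r,\qquad\frac{\partial f_2}{\partial U_\pm}=-\Big(\frac1r\pm\frac12\Big)\operatorname{artanh}r .$$

These derivatives are negative and the two gradients differ, so we have a reflex crease inside a window. It is the curve $(-r^2/2,\,-r^2/2,\,-2\eta(r))$, and all three coordinates have nonzero derivative for $0<r<1$. By Corollary 3(ii), each of its points carries an intrinsic first order transition.
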